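\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bubbling via the Bogomol'nyi defect]
{Bubbling wave maps with prescribed radiation via the Bogomol'nyi defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jendrej, Lawrie and Rodriguez constructed one-equivariant wave maps into the
two-sphere that concentrate one bubble and leave behind a prescribed radiation,
and they found the concentration rate of every such map. We give a short proof of
both results. The scale of the bubble is an explicit integral of the solution, and
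it is controlled by two differential inequalities. The proof needs no orthogonality
conditions, no spectral coercivity estimates and no bootstrap on the rate. We allow
remainders in the radiation that can be differentiated, and we show by an example
that pointwise smallness of the remainder is not enough.
\end{abstract}

\maketitle

\section{Introduction}

A one-equivariant wave map from $\R^{1+2}$ to $\mathbb S^2$ is described by its
polar angle $u(t,r)$, which solves
\begin{equation}\label{wm}
u_{tt}-u_{rr}-\frac1r u_r+\frac{\sin 2u}{2r^2}=0 .
\end{equation}
We write $\bs u=(u,u_t)$ and
\[
\langle f,g\rangle=\int_0^\infty fg\,r\,dr,\qquad
\|f\|^2=\langle f,f\rangle,\qquad
\|f\|_H^2=\|f_r\|^2+\|f/r\|^2 .
\]
The energy space is $\HH=H\times L^2(r\,dr)$. The harmonic maps
$Q_\lambda(r)=2\arctan(r/\lambda)$ give stationary solutions
$\bs Q_\lambda=(Q_\lambda,0)$. The finite energy states with $u(0)=0$ and
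$u(\infty)=\pi$ form the affine space $\HH_1=\bs Q_1+\HH$.

\subsection{Main results}

Singular solutions of \eqref{wm} were first constructed by Krieger, Schlag and
Tataru \cite{KST} and by Rapha\"el and Rodnianski \cite{RR}; Rodnianski and Sterbenz
\cite{RS} treated higher equivariance classes. Every singularity is due to the
concentration of harmonic maps \cite{Struwe,CKLS,DKMM,JL}. When a single one
concentrates as $t\to0^+$, the solution takes the form
\begin{equation}\label{decomp}
\bs u(t)=\bs Q_{\lambda(t)}+\bs u_0^*+o_{\HH}(1),\qquad \lambda(t)=o(t),
\end{equation}
and $\bs u_0^*=(u_0^*,u_1^*)$ is called its radiation.

Fix $\nu>3$, real numbers $q_0,q_1$, and $\bs u_0^*\in\HH$ such that, as $r\to0$,
\begin{equation}\label{rad}
\begin{aligned}
\partial_r^j\big(u_0^*-q_0r^\nu\big)&=o(r^{\nu-j}), &&0\le j\le4,\\
\partial_r^j\big(u_1^*-q_1r^{\nu-1}\big)&=o(r^{\nu-1-j}), &&0\le j\le3 .
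\end{aligned}
\end{equation}
Set $\kappa=-(p_0q_0+p_1q_1)$, where
\[
p_0=\frac{\nu(\nu+2)\sqrt\pi\,\Gamma(\frac{3+\nu}2)}{4\,\Gamma(\frac{4+\nu}2)},
\qquad
p_1=\frac{(\nu+1)\sqrt\pi\,\Gamma(\frac{2+\nu}2)}{4\,\Gamma(\frac{3+\nu}2)} .
\]

\begin{theorem}[Main Theorem]\label{main}
Assume \eqref{rad} with $\kappa\ne0$, and let
\[
\lambda_c(t)=\frac{\kappa}{\nu^2(\nu+1)}\,\frac{t^{\nu+1}}{|\log t|}.
\]
\begin{itemize}
\item[\textbf{(a)}] \textbf{Construction.} If $\kappa>0$, there are $T>0$ and a
solution $\bs u_c\in C((0,T);\HH_1)$ of \eqref{wm}, singular at $t=0$, with
$\bs u_c(t)=\bs Q_{\lambda_c(t)}+\bs u_0^*+o_{\HH}(1)$ as $t\to0^+$.
\item[\textbf{(b)}] \textbf{Classification.} If a solution $\bs u(t)\in\HH_1$ of
\eqref{wm} satisfies \eqref{decomp}, then $\kappa>0$ and
$\lambda(t)/\lambda_c(t)\to1$ as $t\to0^+$.
\end{itemize}
\end{theorem}

\begin{remark}
The theorem of Jendrej, Lawrie and Rodriguez \cite[Theorem 1.1]{JLR} concerns
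$\nu>9/2$ and the two cases $u_1^*=0$ and $u_0^*=0$. In their notation
$\kappa=-pq$, so $\kappa>0$ is their condition $q<0$.
\end{remark}

\begin{remark}[The meaning of the remainders]
In \cite{JLR} the remainders are written $o(r^\nu)$ and $o(r^{\nu-1})$, with no
mention of derivatives, and the proof is carried out for remainders that vanish
near $r=0$. We read these expansions as differentiable, which is hypothesis
\eqref{rad}. Some such reading is necessary: Appendix~\ref{app} gives a radiation
with $u_1^*=0$ and $u_0^*=qr^\nu+O(r^{\nu+1/40})$, $q<0$, for which (a) is false.
We do not claim that the number of derivatives in \eqref{rad} is optimal, and we
make no claim about velocity remainders that are only small pointwise. The appendix
is not used in the proof of Theorem~\ref{main}.
\end{remark}

\subsection{Discussion of Theorem \ref{main}}

\subsubsection{Relationship with previous work}
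We keep the general plan of \cite{JLR}. A quantity
$\zeta\approx4\lambda\log(t/\lambda)$ is bounded from below by adding a localized
virial term to $\zeta'$, and from above by the energy. Corrections of this kind
originate with Rapha\"el and Szeftel \cite{RSz} and were developed for wave maps in
\cite{J,JL2,R}. Obtaining a singular solution as a limit of regular ones goes back
to Merle \cite{Merle} and Martel \cite{Martel}. The modulation method of \cite{JLR}
has since been adapted to the Chern--Simons--Schr\"odinger equation \cite{KKO}.
Related modulation arguments exclude smooth radiation in equivariance classes
$k\ge2$ \cite{JYZ}. We know of no other proof of the theorem of \cite{JLR}.

The Bogomol'nyi factorization is central to \cite{RS,RR}. The idea of taking the
Bogomol'nyi defect as the unknown, and recovering the map from it by solving an ODE,
is due to Gustafson, Kang and Tsai \cite{GKT} for Schr\"odinger maps. Bejenaru,
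Krieger and Tataru \cite{BKT} used it for \eqref{wm}.

\subsubsection{What is simplified}
We apply that idea to the difference between the solution and the evolved radiation,
and we replace the modulation parameters by the two integrals \eqref{lz}. This has
three effects.
\begin{itemize}
\item The expansion of the local energy in \cite[Section 4]{JLR} becomes a single
differential inequality. The same inequality gives the sign of $\kappa$.
\item The quadratic form in the virial computation is bounded from below pointwise.
The operator estimates and the localized coercivity lemma that \cite{JLR} takes from
\cite{J} are not needed.
\item The construction needs only crude bounds, since its rate follows from (b).
\end{itemize}
The only facts we quote about \eqref{wm} are those of the local Cauchy theory.

\subsection{Outline of the proof}

Let $u^*$ solve \eqref{wm} with data $\bs u_0^*$ at $t=0$. Inside the cone $r\le t$
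we have $u^*\approx-\alpha(t)r$, where $\alpha\sim\kappa t^{\nu-1}$. The function
$\psi=u-u^*$ equals $\pi$ outside the cone, so no boundary terms will appear. Define
\begin{equation}\label{vw}
v=\psi_t,\qquad w=\psi_r-\frac{\sin\psi}r,\qquad E=\|v\|^2+\|w\|^2,
\end{equation}
and, with $G(\psi)=\pi-\psi+\sin\psi\cos\psi$,
\begin{equation}\label{lz}
\ell=\frac14\int_0^\infty G(\psi)\,dr,\qquad
\zeta=\int_0^\infty(\pi-\psi+\sin\psi)\,dr .
\end{equation}
We will see that $\ell$ is the scale of the bubble. Put $L=\log(t/\ell)$. Up to lower
order terms, Sections \ref{prelim}--\ref{virial} give
\[
\zeta=4\ell L,\qquad (\zeta')^2\le4LE,\qquad E'=8\alpha\ell',\qquad
\zeta'\ge4\int_0^t\alpha .
\]
The first three relations imply $(\zeta')^2\le8\int_0^t\alpha\zeta'$. This forces
equality in the fourth, which determines the rate.

\section{Preliminaries}\label{prelim}

\subsection{Notation and Cauchy theory}

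Integrals without limits are over $(0,\infty)$, and we always display the measure.
We write $a\sim b$ if $a/b\to1$, and $a\simeq b$ if $a\lesssim b\lesssim a$. In the
variable $\log r$ the norm of $H$ is that of $H^1(\R)$. Hence
$\|f\|_{L^\infty}\le\|f\|_H$ and $\|Q_a-Q_b\|_H\lesssim|\log(a/b)|$.

Fix a smooth function $0\le\theta\le1$ with $\theta=0$ on $[0,\frac12]$ and
$\theta=1$ on $[1,\infty)$. For $\rho\le t$ the truncated bubble
$Q_{\rho,t}=Q_\rho+\theta(\cdot/t)(\pi-Q_\rho)$ equals $\pi$ for $r\ge t$, and
\begin{equation}\label{trunc}
\|Q_{\rho,t}-Q_\rho\|_H\lesssim\rho/t .
\end{equation}

We use the following standard facts; see \cite{STZ}, \cite[Chapter 8]{SS},
\cite{CKM} and \cite[Section 2]{JL}. Let $\|u\|_{S(J)}^3=\int_J\|u^3/r^2\|\,dt$.
Data in $\HH$ or $\HH_1$ generate a unique maximal solution, which is continuous in
that space and has finite $S$ norm on compact intervals. On such intervals it
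depends continuously on the data, in the energy norm and in $S$. Smoothness is
preserved and the speed of propagation is at most one. Small data in $\HH$ give
global solutions with $\|u\|_{S(\R)}\lesssim\|\bs u(0)\|_{\HH}$.

\begin{lemma}\label{compact}
There is $\eta_0>0$ with the following property. Fix a bounded interval $J$ and
$M,R>0$, and consider the solutions on $J$ such that
\[
\|\bs u(t)-\bs Q_1\|_{\HH}\le M,\qquad \|\bs u(t)\|_{\HH(r\le R)}\le\eta_0
\qquad(t\in J).
\]
Each of them extends past the endpoints of $J$. Every sequence of them has a
subsequence that converges weakly, at each $t\in J$, to a solution in $C(J;\HH_1)$.
\end{lemma}

\begin{proof}
On a time interval of length $R/2$, the part of the $S$ norm coming from $r\le R/2$
is bounded by the small data theory and finite speed of propagation. The part coming
from $r\ge R/2$ is bounded because $u$ is bounded. So the right side of
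\begin{equation}\label{linform}
u_{tt}-u_{rr}-\frac{u_r}r+\frac u{r^2}=\frac{u-\frac12\sin2u}{r^2}
\end{equation}
is uniformly bounded in $L^1(J;L^2)$. By Duhamel's formula for $u-Q_1$, the solution
has limits at the endpoints of $J$, and so it extends.

For a sequence, the Arzel\`a--Ascoli theorem gives a subsequence along which $u$
converges locally uniformly in $r>0$ and $\bs u(t)$ converges weakly for every $t$.
The limit solves \eqref{linform} in distributions and has finite $S$ norm by Fatou's
lemma. By Duhamel's formula it lies in $C(J;\HH_1)$.
\end{proof}

\begin{lemma}\label{exterior}
If a solution satisfies \eqref{decomp}, then $u=\pi+u^*$ for $r\ge t$ and small $t$.
Moreover $E(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The solution with data $\bs u(s)-(Q_{\lambda(s),s},0)$ at time $s$ equals $u-\pi$ for
$r\ge t\ge s$. By \eqref{trunc} these data tend to $\bs u_0^*$ as $s\to0$, and the
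first claim follows by continuous dependence. The second holds because
$\bs\psi(t)-\bs Q_{\lambda(t)}\to0$ in $\HH$ and $r\partial_rQ_\lambda=\sin Q_\lambda$.
\end{proof}

\subsection{Maps close to the harmonic map}

The next lemma concerns a fixed time.

\begin{lemma}\label{static}
Let $\psi\in Q_1+H$ equal $\pi$ on $[t,\infty)$, and let $\|w\|\le\eps$ with $\eps$
sufficiently small. Let $\rho$ be any point where $\psi(\rho)=\pi/2$. Then
\begin{gather}
0<\rho\lesssim t\eps,\qquad |\ell-\rho|\lesssim\eps(\rho+t\eps^2),\label{s1}\\
-t\eps^2\le\ell\le Ct\eps,\qquad
\int\sin^2\psi\,dr+\|\sin^2\psi\|\lesssim|\ell|+t\eps^2 .\label{s2}
\end{gather}
If in addition $t\eps^2\le\ell$, then with $L=\log(t/\ell)$,
\begin{equation}\label{s3}
\|\psi-Q_\ell\|_H\lesssim\eps,\qquad \zeta=4\ell L+O(t\eps),\qquad
\int_0^t(1-\cos\psi)^2\frac{dr}r\le4L+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\log(r/\rho)$ and $g=\psi-Q_\rho$. Since $\cos Q_\rho=-\tanh x$,
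\[
g_x+g\tanh x=rw+O(g^2),\qquad g|_{x=0}=0,\qquad \|rw\|_{L^2(dx)}\le\eps .
\]
Thus $g(x)=\int_0^x\frac{\cosh x'}{\cosh x}\,(rw+O(g^2))(x')\,dx'$, and the kernel is
at most $2e^{-|x-x'|}$. By Young's inequality the norm $n(X)$ of $g$ in
$(L^2\cap L^\infty)(-X,X)$ satisfies $n\lesssim\eps+n^2$. It is continuous in $X$ and
vanishes at $X=0$, so $n\lesssim\eps$. The ODE then gives $\|g\|_H\lesssim\eps$. At
$r=t$ we have $g=2\arctan(\rho/t)$, whence $\rho\lesssim t\eps$.

Since $G'=-2\sin^2$, integration by parts gives
$\int G(Q_\rho)\,dr=2\int\sin^3Q_\rho\,dr=4\rho$. Therefore
\[
|\ell-\rho|\lesssim\eps\int_0^t(\sin^2Q_\rho+\eps^2)\,dr
+\int_t^\infty\frac{\rho^3}{r^3}\,dr\lesssim\eps(\rho+t\eps^2).
\]
This proves \eqref{s1}. It also gives the bounds on $\ell$ in \eqref{s2}, and
$\rho\lesssim|\ell|+t\eps^2$. The rest of \eqref{s2} follows from
$|\sin\psi|\le\sin Q_\rho+C\eps$ on $(0,t)$.

If $t\eps^2\le\ell$, then $\rho/\ell=1+O(\eps)$, which gives the first bound in
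\eqref{s3}. The second follows from the first, from $\ell\lesssim t\eps$, and from
$\pi-Q_1(y)+\sin Q_1(y)=4/y+O(y^{-3})$ for $y\ge1$. For the third, bound
$(1-\cos\psi)^2$ by $4$ on $(\ell,t)$ and by $\psi^2$ on $(0,\ell)$.
\end{proof}

\subsection{The radiation inside the light cone}

Let
\[
\I f(t)=\frac12\int_0^t\frac{t\,f(r)}{\sqrt{t^2-r^2}}\,dr
=\frac1{2t}\frac{d}{dt}\int_0^t\frac{r^2f(r)}{\sqrt{t^2-r^2}}\,dr .
\]
By Poisson's formula, the radial free wave on $\R^{1+4}$ with data $(f_0/r,f_1/r)$
takes the value $(\I f_0)''(t)+(\I f_1)'(t)$ at $(t,0)$. A Beta integral gives
$(\I r^\nu)''=p_0t^{\nu-1}$ and $(\I r^{\nu-1})'=p_1t^{\nu-1}$.

\begin{lemma}\label{radiation}
Assume \eqref{rad}, with $\kappa=0$ allowed. For small $t>0$ the function
$\alpha(t)=-u^*_r(t,0)$ is $C^1$, and
\begin{gather}
u^*(t,r)=-\alpha(t)r+O(t^{\nu-2}r^2)\qquad(r\le t),\label{r1}\\
\alpha=(\kappa+o(1))t^{\nu-1},\qquad
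\alpha'=((\nu-1)\kappa+o(1))t^{\nu-2},\label{r2}\\
\alpha=-(\I u_0^*)''-(\I u_1^*)'+O(t^{3\nu-1}).\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
For $x\in\R^4$ put $U_\tau(s,x)=\tau^{-\nu}u^*(\tau s,\tau|x|)/|x|$. By
\eqref{linform},
\[
(\partial_s^2-\Delta_x)U_\tau=\tau^{2\nu}U_\tau^3\,Z(\tau^\nu|x|U_\tau),
\]
where $Z(a)=a^{-3}(a-\frac12\sin2a)$ is even and entire. By \eqref{rad} and $\nu>3$,
the data of $U_\tau$ tend to $(q_0|x|^{\nu-1},q_1|x|^{\nu-2})$ locally in
$H^4\times H^3$ as $\tau\to0$. Multiply them by a fixed radial cutoff equal to $1$ on
$|x|\le3$. This does not change $U_\tau$ in $|x|<3-s$.

The space $H^4(\R^4)$ is an algebra. So for small $\tau$, Picard iteration gives a
solution on $[0,2]$ that differs from the free wave with the same data by
$O(\tau^{2\nu})$ in $C_sH^4\cap C^1_sH^3\subset C^1_{s,x}$. In particular $U_\tau$
converges in $C^1$ near $\{s=1,\ |x|\le1\}$, and the limit equals $-\kappa s^{\nu-1}$
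at $x=0$. Evaluating at $s=1$ and undoing the scaling gives all the claims at time
$t=\tau$.
\end{proof}

\section{The energy estimate and the sign of the radiation}\label{energy}

We treat the solutions arising in (a) and (b) together. Set
\[
D=8\alpha\ell-E .
\]
Call a solution $\bs u\in C(J;\HH_1)$ \emph{admissible} if $\psi=u-u^*$ equals $\pi$
for $r\ge t$ and one of the following holds:
\begin{itemize}
\item[(I)] $J=(0,T)$ and $E(t)\to0$ as $t\to0$. In this case we put $t_0=0$.
\item[(II)] $J=[t_0,T)$ with $t_0>0$, and $v(t_0)=0$, $E(t_0)\le t_0^{2\nu}$,
$D(t_0)>0$.
\end{itemize}
We always take $T\le T_0$ with $T_0$ small. In Sections
\ref{energy}--\ref{construction}, the time $T_0$, the implicit constants and the
$o(1)$ terms depend only on $\bs u_0^*$. In particular they do not depend on $t_0$.

\begin{proposition}\label{penergy}
Let $\kappa\ne0$ and let $\bs u$ be admissible. Then $\kappa>0$, the function $D$ is
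nondecreasing, and on $J$
\begin{equation}\label{ebound}
0<E\le8\alpha\ell,\qquad tE\le\ell,\qquad D'=(8+o(1))\alpha'\ell .
\end{equation}
\end{proposition}

We first derive the equations. Subtracting \eqref{wm} for $u^*$ from \eqref{wm} for
$u$ gives
\begin{equation}\label{system}
v_t=w_r+\frac{1+\cos\psi}r\,w+F,\qquad w_t=v_r-\frac{\cos\psi}r\,v,
\end{equation}
where $F=r^{-2}(\sin2u^*\sin^2\psi+\sin2\psi\sin^2u^*)$. The functions $v$, $w$, $F$
vanish for $r>t$. By Lemma~\ref{radiation},
\begin{equation}\label{F}
F=-\frac{2\alpha\sin^2\psi}r+F_1,\qquad
|F_1|\lesssim t^{\nu-2}\sin^2\psi+t^{2\nu-2}|\sin\psi| .
\end{equation}
Differentiating \eqref{lz}, we find
\begin{equation}\label{lz'}
\ell'=-\frac12\int v\sin^2\psi\,dr,\qquad \zeta'=-\int v(1-\cos\psi)\,dr .
\end{equation}
By \eqref{system}, $r\,\partial_t(v^2+w^2)=2\partial_r(rvw)+2rFv$, and so
\begin{equation}\label{E'}
E'=2\langle F,v\rangle=8\alpha\ell'+2\langle F_1,v\rangle .
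\end{equation}

Here and below, exact identities are computed for smooth $u,u^*$ with $\psi=\pi$ for
large $r$. Their time-integrated forms pass to finite energy solutions by continuous
dependence, since convergence in $S$ implies convergence of $F$ in $L^1L^2$. When a
weight contains the $C^1$ function $\ell(t)$, that function is held fixed during the
approximation. Estimates are applied only after passing to the limit.

\begin{lemma}\label{crude}
For an admissible solution, with $\kappa=0$ allowed,
\[
0<E\lesssim t^{2\nu},\qquad \|F\|\lesssim t^{\nu-1},\qquad
|\ell'|\lesssim\sqrt E,\qquad |\ell|\lesssim t^{\nu+1}.
\]
\end{lemma}

\begin{proof}
Expanding $\|w\|^2$ gives the Bogomol'nyi identity
$\|\psi_r\|^2+\|r^{-1}\sin\psi\|^2=4+\|w\|^2$. By \eqref{F},
$|F|\lesssim t^{\nu-1}|\sin\psi|/r$. Hence $|E'|\lesssim t^{\nu-1}\sqrt{E(4+E)}$, and
integrating from $t_0$ gives $\sqrt E\lesssim t^\nu$. Thus
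$\|r^{-1}\sin\psi\|\lesssim1$, which bounds $F$ and $\ell'$. Lemma~\ref{static} now
applies with $\eps=\sqrt E$. It gives $E>0$ and $|\ell|\lesssim t\sqrt E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{penergy}]
We have $\|\sin\psi\|^2\le t\int\sin^2\psi\,dr$. So \eqref{F}, \eqref{s2} and
Lemma~\ref{crude} give
\[
|\langle F_1,v\rangle|
\lesssim\big(t^{\nu-2}\|\sin^2\psi\|+t^{2\nu-2}\|\sin\psi\|\big)\sqrt E
\lesssim t^{2\nu-2}(|\ell|+tE).
\]
By \eqref{E'},
\begin{equation}\label{D'}
D'=8\alpha'\ell+O\big(t^{2\nu-2}(|\ell|+tE)\big).
\end{equation}
Substituting $8\alpha\ell=D+E$ and using \eqref{r2}, we get
\[
tD'=(\nu-1)(D+E)+o(|D|+E)\ge(\nu-1)D-|D| .
\]
Thus $t^{-\nu}D$ is nondecreasing where $D<0$. If it were negative at some time, it
would be at least as negative at all earlier times. This is impossible in case (I),
where $|D|\lesssim t^{2\nu}$, and in case (II), where $D(t_0)>0$. Hence $D\ge0$, and
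then $D'\ge0$.

We now have $0<tE\le8t\alpha\ell\le|\ell|/2$. Since $\ell\ge-tE$ by \eqref{s2}, it
follows that $\ell>0$. Hence $\alpha>0$ and $\kappa>0$. The last claim in
\eqref{ebound} follows from \eqref{D'}.
\end{proof}

Whenever $tE\le\ell$, we can use \eqref{s3} with $\eps=\sqrt E$. Together with
\eqref{lz'} and the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{close}
\|\bs\psi-\bs Q_\ell\|_{\HH}\lesssim\sqrt E,\qquad
\zeta=4\ell L+O(t\sqrt E),\qquad (\zeta')^2\le(4L+C)E .
\end{equation}

\section{The virial estimate}\label{virial}

\begin{proposition}\label{pvirial}
Let $\kappa>0$, let $\bs u$ be admissible, and let $0<\delta\le\frac14$. Then
\[
\zeta'(t)\ge(4-8\delta)\int_{t_0}^t\alpha(s)\,ds-C_\delta t^{2\nu}\qquad(t\in J).
\]
\end{proposition}

In this section we write $y=r/\ell(t)$, $Q=Q_{\ell(t)}$ and $g=\psi-Q$. Then
\[
rQ_r=\sin Q=y(1+\cos Q),\qquad Q_t=-\frac{\ell'}\ell\sin Q,\qquad
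1-\cos Q=y\sin Q .
\]
For smooth solutions, \eqref{system} gives
$\zeta''=\int\sin\psi\,(w^2-v^2)\,dr-\int(1-\cos\psi)F\,dr$. The energy does not
control the first integral near $r=0$, so we modify $\zeta'$ by a cubic term. Let
\[
h=\cos g-\cos\psi,\qquad b_0=-\int hv\,dr .
\]

\begin{lemma}\label{b0}
Let $\bs u$ be admissible with $tE\le\ell$ on $J$, where $\kappa=0$ is allowed. Then
$b_0=\zeta'+O(E)$ and
\[
b_0'=4\alpha+\int\sin Q\,(w^2-v^2)\,dr+O\big(E^{3/2}/\ell+t^{2\nu-1}\big).
\]
\end{lemma}

\begin{proof}
Each of $\|g\|_{L^\infty}$, $\|g/r\|$ and $|\ell'|$ is $O(\sqrt E)$. Since
$h=1-\cos\psi+O(g^2)$, the first claim follows from \eqref{lz'}.

Put $k=\sin\psi-\sin g$, so that $dh=k\,d\psi+\sin g\,dQ$. The addition formulas give
\[
k\sin\psi+\sin g\sin Q-(1+\cos\psi)h=(1-\cos Q)(1-\cos g).
\]
Using \eqref{system} and integrating by parts, we obtain the exact identity
\begin{align*}
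b_0'={}&\int k(w^2-v^2)\,dr+\frac{\ell'}\ell\int v\sin g\sin Q\,dr\\
&+\frac1\ell\int w(1-\cos g)\sin Q\,dr-\int hF\,dr .
\end{align*}
The second and third terms are $O(E^{3/2}/\ell)$. Replacing $k$ by $\sin Q$ in the
first term costs the same, because $|k-\sin Q|\lesssim|g|Q\le2y|g|$.

In the last term, replacing $h$ by $1-\cos\psi$ costs $O(E\|F\|)=O(t^{2\nu-1})$. By
\eqref{F} and \eqref{s2}, $\int|F_1|\,dr\lesssim t^{2\nu-1}$. What remains is
\[
2\alpha\int(1-\cos\psi)\sin\psi\,(\psi_r-w)\,dr
=4\alpha+O(|\alpha|\sqrt E)=4\alpha+O(t^{2\nu-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pvirial}]
Choose a smooth $\chi:[0,\infty)\to[0,1]$ with compact support, such that $\chi=1$ on
$[0,1/\delta]$ and $|y\chi'(y)|\le\delta$. A slowly varying function of $\log y$ will
do. Let
\[
P=\int y\chi(y)\,vw\,r\,dr,\qquad b=b_0-P=\zeta'+O_\delta(E).
\]
By \eqref{system},
\[
\partial_t(vw)=\frac12\partial_r(v^2+w^2)
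+\frac{(1+\cos\psi)w^2-v^2\cos\psi}r+Fw .
\]
After an integration by parts this gives
\begin{align*}
P'={}&\frac1\ell\int\Big[\chi(1+\cos\psi)(w^2-v^2)-\chi w^2
-\frac{y\chi'}2(v^2+w^2)\Big]r\,dr\\
&-\frac{\ell'}\ell\int y(y\chi)'\,vw\,r\,dr+\langle y\chi F,w\rangle .
\end{align*}
The second line is $O_\delta(E^{3/2}/\ell+t^{2\nu-1})$, and so is the cost of
replacing $\cos\psi$ by $\cos Q$. By \eqref{ebound}, $E/\ell\le8\alpha$, so these
errors are $O_\delta(t^{2\nu-1})$. Subtracting from Lemma~\ref{b0} and using
$\sin Q=y(1+\cos Q)$, we find
\[
b'=4\alpha+\frac1\ell\int\Big[\chi w^2+(1-\chi)(1+\cos Q)(w^2-v^2)
+\frac{y\chi'}2(v^2+w^2)\Big]r\,dr+O_\delta(t^{2\nu-1}).
\]
We have $0\le(1-\chi)(1+\cos Q)\le2\delta^2\le\delta/2$. So the bracket is at least
$-\delta(v^2+w^2)$, and
\[
b'\ge(4-8\delta)\alpha-C_\delta t^{2\nu-1}.
\]
In case (II), $b(t_0)=0$ because $v(t_0)=0$. In case (I), $b(t)\to0$ as $t\to0$
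because $(\zeta')^2\lesssim\alpha\ell L\lesssim t^\nu$. Integrating from $t_0$
finishes the proof.
\end{proof}

\section{Construction of a bubbling solution}\label{construction}

\begin{proposition}\label{exist}
If $\kappa>0$, some solution $\bs u_c\in C((0,T_0);\HH_1)$ satisfies \eqref{decomp}.
\end{proposition}

\begin{proof}
For small $t_0>0$ put $\rho=t_0^{\nu+2}$. Let $\bs u$ be the solution with
\[
\bs u(t_0)=\bs u^*(t_0)+(Q_{\rho,t_0},0),
\]
on its maximal interval $[t_0,T)$ within $[t_0,T_0)$. By finite speed of
propagation, $\psi=\pi$ for $r\ge t$. By \eqref{trunc} and \eqref{s1},
$E(t_0)\lesssim t_0^{2\nu+2}$ and $\alpha(t_0)\ell(t_0)\simeq t_0^{2\nu+1}$. So
$\bs u$ is admissible of type (II), and
\begin{equation}\label{unif}
\|\bs u(t)-\bs u^*(t)-\bs Q_{\ell(t)}\|_{\HH}\lesssim t^\nu,\qquad
\ell(t)\lesssim t^{\nu+1}.
\end{equation}
Since $T_0$ is small, \eqref{unif} shows that Lemma~\ref{compact} applies on any
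interval where $\ell$ has a positive lower bound. By Proposition~\ref{penergy},
$8\alpha\ell\ge D\ge D(t_0)>0$. Hence $T=T_0$.

We also need a lower bound that does not depend on $t_0$. We have $\zeta(t_0)\ge0$
because $0\le Q_{\rho,t_0}\le\pi$. For $t\ge2t_0$, Proposition~\ref{pvirial} with
$\delta=\frac14$ gives
\[
\zeta(t)\ge2\int_{t/2}^t(t-s)\alpha(s)\,ds-Ct^{2\nu+1}\gtrsim t^{\nu+1}.
\]
On the other hand $\zeta\lesssim\sqrt{t\ell}$, by \eqref{close} and $tE\le\ell$. Thus
$\ell(t)\gtrsim t^{2\nu+1}$ on $[2t_0,T_0)$.

Now let $t_0\to0$. By Lemma~\ref{compact} and a diagonal argument, a sequence of these
solutions converges weakly, at each $t\in(0,T_0)$, to a solution $\bs u_c$. For each
$t$ let $\lambda(t)$ be a limit point of the corresponding values $\ell(t)$. Then
$0<\lambda(t)\lesssim t^{\nu+1}$. By \eqref{unif} and weak lower semicontinuity,
$\|\bs u_c(t)-\bs u^*(t)-\bs Q_{\lambda(t)}\|_{\HH}\lesssim t^\nu$.
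\end{proof}

\section{Classification of the blow-up rate}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma~\ref{exterior}, $\bs u$ is admissible of type (I) on some interval $(0,T)$.
Proposition~\ref{penergy} gives $\kappa>0$. By \eqref{decomp} and \eqref{close},
$\|Q_\lambda-Q_\ell\|_{L^\infty}\to0$, so $\lambda\sim\ell$. No regularity of
$\lambda$ is needed here. It remains to find the asymptotics of $\ell$.

Let $A(t)=\int_0^t\alpha\sim\kappa t^\nu/\nu$. Since $\delta$ is arbitrary in
Proposition~\ref{pvirial},
\begin{equation}\label{liminf}
\liminf_{t\to0}\zeta'/A\ge4 .
\end{equation}
As $\zeta(t)\to0$, we get $\zeta\gtrsim t^{\nu+1}$. Hence
$t^2E\lesssim t^{\nu+1}\ell\lesssim\zeta\ell$, and \eqref{close} gives
\[
|\zeta-4\ell L|\lesssim\sqrt{\zeta\ell}\le L^{-1/2}(\zeta+\ell L).
\]
Since $L\to\infty$, this means $\zeta\sim4\ell L$. Next,
$(\zeta')^2\lesssim L\alpha\ell\lesssim t^{\nu-1}\zeta$. Integrating the resulting
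bound on $(\sqrt\zeta)'$ gives $\zeta\simeq t^{\nu+1}$, and then
$|\zeta'|\lesssim t^\nu$. In particular $Le^{-L}=\ell L/t\simeq t^\nu$, so
\begin{equation}\label{Ll}
L\sim\nu|\log t|,\qquad \ell\sim\frac{\zeta}{4\nu|\log t|}.
\end{equation}

We now integrate the last relation in \eqref{ebound} from $0$, where $D$ vanishes.
Since $\alpha'(s)\zeta(s)\simeq s^{2\nu-1}$,
\[
4L(t)D(t)=(8+o(1))\int_0^t\frac{\log t}{\log s}\,\alpha'(s)\zeta(s)\,ds
=8\int_0^t\alpha'\zeta\,ds+o(t^{2\nu}).
\]
Using $E=8\alpha\ell-D$ and \eqref{close}, we obtain
\[
(\zeta')^2\le8\alpha\zeta-8\int_0^t\alpha'\zeta\,ds+o(t^{2\nu})
=8\int_0^t\alpha\zeta'\,ds+o(t^{2\nu}).
\]
Let $m=\limsup_{t\to0}\zeta'/A$, which is finite. Since $\int_0^t\alpha A=A^2/2$, the
last inequality gives $m^2\le4m$. With \eqref{liminf} this shows $\zeta'\sim4A$.
Therefore $\zeta\sim4\kappa t^{\nu+1}/(\nu(\nu+1))$, and \eqref{Ll} gives
$\ell\sim\lambda_c$.
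\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply (b) to the solution from Proposition~\ref{exist}. Then
$\|Q_{\lambda}-Q_{\lambda_c}\|_H\lesssim|\log(\lambda/\lambda_c)|\to0$. Since
$\lambda_c\to0$, the solution has no limit in $\HH_1$ at $t=0$.
\end{proof}

\appendix

\section{Radiation with an oscillating remainder}\label{app}

\begin{proposition}
Let $\nu>9/2$, $q<0$ and $\sigma=1/40$. Let $\bs u_0^*=(u_0^*,0)\in\HH$, where
\[
u_0^*(r)=qr^\nu+r^{\nu+\sigma}\cos(r^{-4\sigma})\qquad\text{for small }r .
\]
Then no solution satisfies \eqref{decomp} with $\lambda(t)\simeq t^{\nu+1}/|\log t|$.
\end{proposition}

\begin{proof}
Suppose that such a solution exists. We will show that $\I u_0^*$ is close to a
function of small total variation, and then that it oscillates too much for this.

The radiation satisfies \eqref{rad} with $\nu-\frac12$ in place of $\nu$ and
$q_0=q_1=0$. Lemmas \ref{exterior}, \ref{radiation} and \ref{crude} therefore give
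$E\lesssim t^{2\nu-1}$ and $\|F\|\lesssim t^{\nu-3/2}$. By \eqref{decomp}, the point
$\rho$ of Lemma~\ref{static} satisfies $\rho\sim\lambda$. So \eqref{s1} gives
$\ell\sim\lambda$ and $tE\le\ell$. Hence \eqref{close} and Lemma~\ref{b0} apply, and
the error in the formula for $b_0'$ is $O(E^{3/2}/\ell+t^{2\nu-2})=O(t^\nu)$. We keep
the notation of Section~\ref{virial}.

\emph{Step 1: an identity for $\zeta$.} Let $\beta=1-\cos Q\le\min(y,2y^2)$, and set
\[
z(t,r)=\int_0^r\beta v\,dr',\qquad N=\ell\,\langle z/r^2,w\rangle,\qquad
\mu=\ell\,\|z/r^2\|^2\ge0 .
\]
Hardy's inequality $\|r^{-2}\int_0^rf\,dr'\|\le\|f/r\|$ gives $|N|\le E$. The
Cauchy--Schwarz inequality gives $|z|\lesssim y^2\sqrt E$. By \eqref{system},
\[
z_t=\beta w+\int_0^r\beta\mathcal R\,dr',\qquad
\mathcal R=\frac{\cos\psi-\cos Q}r\,w+F-\frac{\ell'}\ell(1+\cos Q)v,
\]
and $\|\beta\mathcal R/r\|\lesssim E/\ell^2+\|F\|/\ell$. Using Hardy's inequality
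again, and integrating by parts in the term containing $w_t$, we get
\[
N'=\int\sin Q\,(w^2-v^2)\,dr+\ell\int(1-\cos\psi)\frac{zv}{r^2}\,dr
+O\big(E^{3/2}/\ell+\|F\|\sqrt E\big).
\]
In the second term, replacing $1-\cos\psi$ by $\beta$ costs $O(E^{3/2}/\ell)$. The
term then becomes $\ell\int zz_rr^{-2}\,dr=\mu$. Thus
$(b_0-N)'=4\alpha-\mu+O(t^\nu)$, while $b_0-N=\zeta'+O(E)$. Both $\zeta$ and $\zeta'$
tend to $0$ with $t$. Integrating twice and using \eqref{r3}, we find
\begin{equation}\label{a1}
-4\,\I u_0^*(t)=\zeta(t)+\int_0^t(t-s)\mu(s)\,ds+O(t^{\nu+2}).
\end{equation}
Also, by \eqref{lz'},
$-2\ell'=\int(1+\cos Q)z_r\,dr+O(E)=\langle\sin^2Q,z/r^2\rangle+O(E)$. Hence
\begin{equation}\label{a2}
|\ell'|\lesssim\sqrt{\ell\mu}+E .
\end{equation}

\emph{Step 2: $\zeta$ in terms of $\ell$.} Let $\tau$ be small and
$t\in[\tau/2,\tau]$. Constants will not depend on $\tau$. With $\phi=\pi-\psi$ and
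$\theta_\tau=\theta(\cdot/\tau^2)$, write
\[
\zeta=\int\big[2(1-\theta_\tau)\phi+\sin\phi-\phi\big]dr+2\int\theta_\tau\phi\,dr .
\]
In the first integral, replacing $\phi$ by $\pi-Q_\ell$ costs
$O((\tau^2+\ell)\sqrt E)=O(\tau^{\nu+3/2})$. The result is a function $\Phi(\ell)$
with $\Phi(0^+)=0$ and $|\Phi'(\ell)|\lesssim|\log\ell|$.

For the second integral, note that $\phi/r$ solves the wave equation on $\R^{1+4}$
with source $G(\psi)/r^3-F/r$, and is supported in $r\le t$. Let $\Theta$ be the
radial free wave with data $(0,\theta/r^2)$. Then $\Theta_r$ is bounded, by energy
estimates for $\nabla_x\Theta$ and Sobolev embedding. By Poisson's formula,
\[
\Theta(s,0)=\frac12\int_0^1\frac{\theta'(sx)}{\sqrt{1-x^2}}\,dx
=O\Big(\frac1{1+s}\Big).
\]
Put $K(s,r)=\tau^{-2}\Theta(s/\tau^2,r/\tau^2)$. Pairing the equation for $\phi/r$
with $K(t-s,r)$ gives
\[
\int\theta_\tau\phi(t)\,dr
=\int_0^t\!\int\big(G(\psi)-r^2F\big)(s,r)\,K(t-s,r)\,dr\,ds .
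\]
For $r\le\tau$ we have $K(s,r)=K(s,0)+O(r\tau^{-4})=O(\tau^{-3})$. The bounds
$|\phi|\lesssim(1+y)^{-1}+\sqrt E$, $|G(\psi)|\lesssim|\phi|^3$ and
$|F|\lesssim\tau^{\nu-3/2}|\phi|/r$ give
\[
\int r|G(\psi)|\,dr\lesssim\tau^{2\nu+1},\qquad \int r^2|F|\,dr\lesssim\tau^{2\nu}.
\]
So $\int\theta_\tau\phi(t)\,dr=4\int_0^tK(s,0)\ell(t-s)\,ds+O(\tau^{2\nu-2})$. Now
\eqref{a1} becomes
\begin{equation}\label{a3}
-4\,\I u_0^*=Y+O(\tau^{\nu+3/2})\qquad\text{on }[\tau/2,\tau],
\end{equation}
where
\[
Y(t)=\Phi(\ell(t))+8\int_0^tK(s,0)\ell(t-s)\,ds+\int_0^t(t-s)\mu(s)\,ds .
\]

\emph{Step 3: the variation of $Y$.} We have
$\int_0^\tau|K(s,0)|\,ds\lesssim|\log\tau|$. So the first two terms of $Y$ are
$O(\tau^{\nu+1})$, as is $\I u_0^*$. Taking $t=\tau$ in \eqref{a3} shows that
$\int_0^{\tau/2}\mu\,ds\lesssim\tau^\nu$ for every small $\tau$. Then \eqref{a2} gives
$\int_0^\tau|\ell'|\,ds\lesssim\tau^{\nu+1}$. Hence the total variation of $Y$ on
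$[\tau/2,\tau]$ is $O(\tau^{\nu+1}|\log\tau|)$.

On the other hand, put $\omega=t^{-4\sigma}$ and substitute
$r=t(1+s)^{-1/(4\sigma)}$ in the oscillating part of $\I u_0^*$. This gives
\[
\I u_0^*(t)=c\,t^{\nu+1}
+t^{\nu+1+\sigma}\int s^{-1/2}f(s)\cos(\omega+\omega s)\,ds,
\]
where $f$ is smooth on $[0,\infty)$, $f(0)>0$, and $f,f'$ are integrable. Replacing
$f$ by $f(0)e^{-s}$ changes the integral by $O(1/\omega)$, by one integration by
parts. Since $\int s^{-1/2}e^{-s+i\omega s}\,ds=\sqrt\pi\,(1-i\omega)^{-1/2}$,
\[
\I u_0^*(t)=c\,t^{\nu+1}
+\sqrt\pi f(0)\,t^{\nu+1+3\sigma}\big(\cos(t^{-4\sigma}+\pi/4)+o(1)\big).
\]
On $[\tau/2,\tau]$ the last term makes $\simeq\tau^{-4\sigma}$ oscillations. Their
amplitude is $\simeq\tau^{\nu+1+3\sigma}$, which is much larger than the error in
\eqref{a3}. So the total variation of $Y$ is $\gtrsim\tau^{\nu+1-\sigma}$. This is a
contradiction for small $\tau$.
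\end{proof}

\end{document}
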